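\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Stable single point blow-up for the porous medium equation with reaction and slowly decaying density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the singularities of nonnegative solutions to $\rho(x)u_t=\Delta u^m+\rho(x)u^p$ in $\R^N$, with $p>m>1$. For $\rho\equiv1$, it has been expected since the work of Samarskii, Kurdyumov and their school that the simplest self-similar solution describes a stable way of blowing up. We prove this without any symmetry assumption, for all locally Lipschitz, slowly decaying densities. The initial data which blow up at one point with this profile form a nonempty set that is open in the uniform norm, and their final profile is universal. The result holds whenever the profile exists. We determine this range exactly; it contains all $p>m$ if $N\le10$. If $\rho\equiv1$ and $m<p\le m+2/N$, then every small, nontrivial, compactly supported datum blows up in this way, whatever its shape.
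\end{abstract}

\section{Introduction}
We are concerned with the way in which nonnegative solutions of
\begin{equation}\label{pb}
\begin{cases}
\rho(x)u_t=\Delta u^m+\rho(x)u^p&\text{in }\R^N\times(0,T),\\
u=u_0&\text{in }\R^N\times\{0\}
\end{cases}
\end{equation}
become unbounded. Here $N\ge1$, $p>m>1$, and $T$ is the maximal existence time. Our standing hypothesis is
\begin{equation}\tag{$H$}\label{H}
\begin{cases}
\text{(i) $\rho$ is positive, bounded and locally Lipschitz continuous;}\\
\text{(ii) $|x|^2\rho(x)\to+\infty$ as $|x|\to\infty$;}\\
\text{(iii) $u_0\in\cC:=\{f\in C(\R^N):\ f\ge0,\ f(x)\to0\text{ as }|x|\to\infty\}$.}
\end{cases}
\end{equation}
Condition (ii) holds for the slowly decaying densities, comparable with $(1+|x|)^{-q}$ for some $q\in[0,2)$, considered by Meglioli and Punzo \cite{MP}.

Much is known about \emph{whether} solutions blow up. If $\rho\equiv1$ and $p\le m+2/N$, all nontrivial solutions do, while for larger $p$ small data give global solutions \cite{SGKM,G94,MS}. Results of this kind for variable densities are proved in \cite{MT,MP}. In particular, \cite{MP} obtains blow-up for large data from subsolutions whose support, when $p>m$, shrinks to a point. Such arguments do not say where the solution itself blows up, or with what shape.

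For $\rho\equiv1$ there is a classical candidate for the answer, called the \emph{simple structure of the LS-regime} (see \cite[Chapter IV]{SGKM} and the survey \cite{DDV}). It is a self-similar solution
\[
(T-t)^{-\alpha}\,\theta\big(|x|(T-t)^{-\beta}\big),\qquad \alpha=\frac1{p-1},\quad\beta=\frac{p-m}{2(p-1)}\in\Big(0,\frac12\Big),
\]
where $\theta=\theta(r)$ is a decreasing solution of
\begin{equation}\label{prof}
\Delta\theta^m+\theta^p=\alpha\theta+\beta r\theta'.
\end{equation}
Its stability has been studied numerically since the 1970s. We recall the closest rigorous results.
\begin{itemize}
\item A decreasing profile exists if $p/m$ is below the Sobolev exponent \cite[Chapter IV]{SGKM}. Equation \eqref{prof} can have many other solutions, both below this exponent \cite{IS} and above it \cite{GV,ISS}.
\item For $N=1$, Galaktionov \cite{G95} proved that solutions with even, compactly supported data, nonincreasing in $|x|$, are asymptotically self-similar.
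\item In the limit case $p=m$, blow-up is regional and the rescaled equation is a gradient flow. Convergence and stability were obtained by Cort\'azar, del Pino and Elgueta \cite{CDE}.
\item In the limit case $m=1$, there is a stable blow-up regime with a logarithmic correction \cite{BK,MZ}. Some nonconstant self-similar profiles are stable up to finite codimension \cite{CRS}; see also \cite{Z}.
\end{itemize}
For $p>m>1$ we know of no stability result for nonradial solutions, even if $\rho\equiv1$. Stability of the profiles and their nonradial basins of attraction are raised as open questions by Iagar and S\'anchez \cite[after Theorem 1.1]{IS}. The obstacles are that the profile is not explicit, that no Lyapunov functional is known in similarity variables, and that arbitrarily small perturbations create free boundaries.

\subsection{Outline of our results}
\begin{itemize}
\item (Theorem \ref{T1}.) There is at most one self-similar solution which decreases in $|x|$ and increases in $t$. It exists if and only if $N$ is below an explicit number $N_*(m,p)>10$.
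\item (Theorem \ref{T2}, the main result.) Whenever it exists, it describes a blow-up regime which is stable under perturbations of both the datum and the density. Blow-up takes place at one point $x_*$, and the asymptotics depend on the density only through $\rho(x_*)$.
\item (Theorem \ref{T3}.) If $\rho\equiv1$ and $p\le m+2/N$, this regime attracts all small, nontrivial, compactly supported data.
\end{itemize}
We do not know whether the stable regime is dense among all blowing-up solutions.

The starting point is that along the self-similar solution $u_t/u$ decreases and $u_t/u^p$ increases with $|x|$. From these two facts we deduce that the only nonnegative eigenvalues of the linearized operator come from translations in time and space. The radial part of this argument is in the spirit of Kwong \cite{Kw}; for the second spherical harmonics we test with the generator of a shear. As in \cite{CRS}, a weighted spectral gap is combined with $L^\infty$ estimates. To handle the degeneracy we use sub- and supersolutions together with an iteration of ``improvement of flatness'' type (compare \cite{Sa}), so that no information on free boundaries is needed.

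Section \ref{S2} contains the statements and Section \ref{S3} some auxiliary facts. The profile and its spectrum are studied in Section \ref{S4}. Stability is proved in Section \ref{S5}, and small data are treated in Section \ref{S6}.

\section{Statements of the main results}\label{S2}
A \emph{simple profile} is a smooth, positive, radial solution of \eqref{prof} in $\R^N$ such that
\[
\theta'<0\quad\text{and}\quad\psi:=\alpha\theta+\beta r\theta'>0\qquad\text{for all }r>0.
\]
The second condition says that the self-similar solution increases in time. Set
\[
\mu:=\frac{2m}{p-m},\qquad N_*:=2\mu+6+\min\Big\{z+\frac{2\mu+4}{z}:\ 0<z\le\frac{2(m-1)}{p-m}\Big\}.
\]

\begin{theorem}\label{T1}
A simple profile $\theta$ exists if and only if $N<N_*$. It is unique, and $r^{2/(p-m)}\theta(r)$ tends to a constant $c_*\in(0,\infty)$ as $r\to\infty$.
\end{theorem}

\begin{remark}\rm
We have $N_*\ge2\mu+6+2\sqrt{2\mu+4}>10$. Hence $N<N_*$ for all $p>m$ if $N\le10$. In higher dimensions it holds whenever $p/m$ is below the Joseph--Lundgren exponent, and also for all large $p$.
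\end{remark}

Let $N<N_*$. For $\tau>0$ and $\xi\in\R^N$ define
\[
\Theta_{\tau,\xi}(x):=\tau^{-\alpha}\,\theta\big(\sqrt{\rho(\xi)}\,|x-\xi|\,\tau^{-\beta}\big).
\]

\begin{definition}
We denote by $\cS_\rho$ the set of $u_0\in\cC$ such that $T<\infty$ and, for some $x_*\in\R^N$,
\begin{equation}\label{conv}
(T-t)^\alpha\,\|u(t)-\Theta_{T-t,x_*}\|_\infty\to0\qquad\text{as }t\to T^-.
\end{equation}
\end{definition}

For pairs satisfying \eqref{H}, we write $(\rho_n,u_{0,n})\to(\rho,u_0)$ if $u_{0,n}\to u_0$ uniformly, $\rho_n\to\rho$ locally uniformly, and $\nabla\rho_n$ is bounded on compact sets uniformly in $n$.

\begin{theorem}\label{T2}
Assume \eqref{H} and $N<N_*$.
\begin{itemize}
\item[(a)] The set $\cS_\rho$ is open in $\cC$ for the uniform norm. More generally, if $u_0\in\cS_\rho$ and $(\rho_n,u_{0,n})\to(\rho,u_0)$, then $u_{0,n}\in\cS_{\rho_n}$ for large $n$, and the blow-up times and points converge to $T$ and $x_*$.
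\item[(b)] Every point of $\R^N$ is the point $x_*$ of some smooth, compactly supported $u_0\in\cS_\rho$.
\item[(c)] Let $u_0\in\cS_\rho$. The quantity in \eqref{conv} is $O((T-t)^\gamma)$, with $\gamma=\gamma(m,p,N)>0$. Outside any neighbourhood of $x_*$, the solution is bounded up to time $T$. The limit $u(x,T)$ exists for $x\ne x_*$, and
\begin{equation}\label{final}
\lim_{x\to x_*}\big(\rho(x_*)\,|x-x_*|^2\big)^{\frac1{p-m}}\,u(x,T)=c_*.
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Blow-up for small initial data of arbitrary shape}
In the Fujita range, $\cS_\rho$ contains data which bear no resemblance to $\theta$.

\begin{theorem}\label{T3}
Let $m<p\le m+2/N$. There is $\delta=\delta(m,p,N)>0$ with the following property. If $\varphi\in\cC$, $\varphi\not\equiv0$, is supported in a ball of radius $r$ and
\[
r^2\,\|\varphi\|_\infty^{p-m}\le\delta,
\]
then $\varphi\in\cS_1$. Moreover, for every $\rho$ as in \eqref{H} and every $\xi\in\R^N$, the datum $\tau^{-\alpha}\varphi\big(\sqrt{\rho(\xi)}\,(x-\xi)\tau^{-\beta}\big)$ belongs to $\cS_\rho$ for all small $\tau>0$.
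\end{theorem}

In this range $\mu\ge mN>N$, so $N<N_*$ holds automatically.

\section{Preliminaries}\label{S3}
We fix a smooth radial function $\eta$ with $0\le\eta\le1$, $\eta=1$ in $B_1$ and $\eta=0$ outside $B_2$. By the solution of \eqref{pb} we mean the increasing limit of the weak solutions of the homogeneous Dirichlet problems in $B_R$, as in \cite[Section 3]{MP}. We use the following standard facts.
\begin{itemize}
\item[(P1)] The comparison principle holds in bounded domains \cite{ACP,MP}. Hence $u$ lies above compactly supported subsolutions. By its construction, it lies below bounded nonnegative supersolutions, also in exterior domains. If $T<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T$.
\item[(P2)] Bounded solutions have a local modulus of continuity depending only on local bounds for $u$, $\rho$, $1/\rho$ and $\nabla\rho$. It holds up to the final time, and up to $t=0$ for equicontinuous data. This is \cite{DB}, applied to $u_t=\operatorname{div}(\rho^{-1}\nabla u^m)-\nabla\rho^{-1}\cdot\nabla u^m+u^p$. Solutions are classical where they are positive.
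\item[(P3)] Bounded solutions are unique. Indeed, one can test Kato's inequality with $\zeta=(1+|x|^2)^{-N}$, which satisfies $|\Delta\zeta|\le C\rho\zeta$, and apply Gronwall's lemma.
\item[(P4)] Let $\rho\equiv1$. The set $\{u(t)>0\}$ is nondecreasing in $t$. If $u_0$ dominates its mirror image in a half-space, so does $u(t)$. Both facts follow by comparison, as in \cite{V}. If $p\le m+2/N$, every nontrivial solution has $T<\infty$ \cite{SGKM,G94,MS}.
\end{itemize}
Since $m\alpha+2\beta=\alpha+1$, the equation and property \eqref{conv} are invariant under
\begin{equation}\label{scal}
\tilde u(y,t)=\tau^\alpha u(\xi+\ell y,t_0+\tau t),\qquad\tilde\rho(y)=\frac{\rho(\xi+\ell y)}{\rho(\xi)},\qquad\ell=\frac{\tau^\beta}{\sqrt{\rho(\xi)}}.
\end{equation}
This rescaling takes $\Theta_{\tau,\xi}$ to $\theta$.

\begin{lemma}\label{cont}
Let $(\rho_n,u_{0,n})\to(\rho,u_0)$ and $t_1<T$. Then the solutions $u_n$ exist beyond $t_1$ for large $n$, and $u_n\to u$ uniformly in $\R^N\times[0,t_1]$. Moreover, $u\in C([0,T);\cC)$.
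\end{lemma}
\begin{proof}
Let $M=1+\sup_{t\le t_1}\|u(t)\|_\infty$, and replace the reaction by $u\min\{u,M\}^{p-1}$. The corresponding solutions $\hat u_n$ are uniformly bounded for $t\le t_1$. Facts (P1)--(P3) hold for this reaction too, so $\hat u_n\to u$ locally uniformly.

Given $\eps>0$, let $f=e^{Kt}(\eps+M\eta(x/R))$ with $K=M^{p-1}+1$. Then $f_t-M^{p-1}f\ge\eps$, while $\Delta f^m$ is $O(R^{-2})$ and vanishes unless $R\le|x|\le2R$. By \eqref{H}, if we take first $R$ and then $n$ large, $f$ is a supersolution lying above $u_{0,n}$. Thus $\hat u_n,u\le e^{Kt_1}\eps$ for $|x|\ge2R$. Hence the convergence is uniform, and the truncation is inactive for large $n$.
\end{proof}

\section{The profile and its spectrum: proofs}\label{S4}
Set
\[
\sigma=\frac{p-m}m=\frac2\mu,\qquad\nu=\frac{m-1}m,\qquad k=\sigma+\nu,\qquad\kappa=\alpha^\alpha.
\]
Let $\theta_a$ be the smooth radial solution of \eqref{prof} with $\theta_a(0)=a$, on its maximal interval of positivity. Then $\theta_\kappa\equiv\kappa$, and $\theta_a$ increases near $0$ if $a<\kappa$. So let $a>\kappa$. We use the variables of \cite{IS}, up to constants:
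\[
X=-\frac{mr\theta_a'}{\theta_a},\qquad P=\mu-X,\qquad Y=r^2\theta_a^{p-m},\qquad Z=\frac\beta m\,r^2\theta_a^{1-m}.
\]
The right-hand side of \eqref{prof} equals $\frac\beta m\theta_aP$. With a dot denoting $r\,d/dr$,
\begin{equation}\label{sys}
\dot X=X^2-(N-2)X+Y-ZP,\qquad\dot Y=\sigma YP,\qquad\dot Z=(2+\nu X)Z.
\end{equation}
Let $(0,r_a)$ be the largest interval on which $0<X<\mu$. Thus $\theta_a$ is simple if and only if $r_a=\infty$. Otherwise $\theta_a(r_a)>0$ and $X(r_a)\in\{0,\mu\}$. On $(0,r_a)$ we introduce
\[
Q:=\frac{\dot X}{XP}.
\]
Differentiating the first equation of \eqref{sys} and then eliminating $Y$ gives
\[
\ddot X=(2X-N+2+Z)\dot X+XP\big[\sigma(QP-X+N-2)-kZ\big].
\]
Since also $\ddot X=XP[\dot Q+Q^2(P-X)]$, we find
\begin{equation}\label{Q}
\begin{gathered}
\dot Q=F(X,Q)+Z(Q-k),\\
F(X,Q):=X(2Q-\sigma)(Q+1)-(Q-\sigma)(\mu Q+N-2).
\end{gathered}
\end{equation}
Note that $F_X>0$ for $Q\ge\sigma$. Near the origin $X,Z,Q$ are smooth functions of $r^2$, and \eqref{sys}, \eqref{Q} give
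\begin{equation}\label{orig}
\frac ZX\to\omega_a:=\frac{N\beta}{m(a^{p-1}-\alpha)},\qquad Q=\sigma+\frac{\sigma(\sigma+1)-\nu\omega_a}{N+2}\,X+O(X^2).
\end{equation}

The function $f(r)=a^{-1}\theta_a(a^{-(p-m)/2}r)$ solves $\Delta f^m+f^p=a^{1-p}(\alpha f+\beta rf')$ with $f(0)=1$. It therefore depends continuously on $a\in(\kappa,\infty]$. In this way we include the value $a=\infty$, for which the formulas above hold with $Z\equiv0$ and $\omega_\infty=0$.

\begin{lemma}\label{tri}
Each $a\in(\kappa,\infty)$ is of exactly one of the following types.
\begin{itemize}
\item[(A)] $Q<\sigma$ somewhere. Then $r_a<\infty$ and $X(r_a)=0$.
\item[(B)] $Q>k$ somewhere. Then $r_a<\infty$ and $X(r_a)=\mu$.
\item[(C)] $\sigma<Q<k$ everywhere. Then $r_a=\infty$ and $X$ increases to $\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
Write \eqref{Q} as $\dot Q=Xg+h(Q-\sigma)$, where $g=\sigma(\sigma+1)-\nu Z/X$ and $h\to-N$ as $r\to0$. Let $W>0$ solve $\dot W=-hW$, and put $J=W(Q-\sigma)$. Then $J(0^+)=0$ and
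\[
\dot J=WXg,\qquad\dot g=-\nu\frac ZX\big[kX-(Q-\sigma)P\big].
\]
At a critical point with $J\le0$ we thus have $\ddot J<0$, so $J$ has no nonpositive local minimum. Consequently, if $Q(r_0)\le\sigma$, then $Q<\sigma$ on $(r_0,r_a)$.

In this case $\dot P/P=-QX>-2$, so $P$ cannot vanish at a finite radius. Suppose that $r_a=\infty$. Then $Z\to\infty$, and \eqref{Q} forces $Q\le-1$ for large $r$. Hence $X\to0$, and then $\dot Q\le-\frac\mu2Q^2$ for large $r$. So $Q$ becomes infinite at a finite radius, a contradiction. This gives (A).

Suppose next that $Q$ reaches $k$ for the first time at $r_0$. There $\dot Q=F(X,k)\ge0$. Equality would give $\ddot Q=F_X\dot X>0$, which is impossible at a first contact from below. So $F(X(r_0),k)>0$. As $X$ increases while $Q>0$, it follows that $Q>k$ on $(r_0,r_a)$. If $r_a=\infty$, then $X\to\mu$ and $Z\to\infty$. Hence $\dot Q\ge\frac\mu2(Q-k)^2$ for large $r$, which is again impossible. This gives (B).

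In the remaining case $\sigma<Q<k$, and (C) follows from $\dot X=QXP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We say that $a=\infty$ is of type (B) if its function $Q$ exceeds $k$ somewhere.

\emph{Step 1: if $a$ is of type (C), every $\hat a\in(a,\infty]$ is of type (B).} While $Q>0$ we can take $X$ as the independent variable:
\[
XP\frac{dQ}{dX}=\frac{F(X,Q)}Q+Z\Big(1-\frac kQ\Big),\qquad XP\frac{dZ}{dX}=\frac{2+\nu X}Q\,Z.
\]
Suppose that $\hat Q\le k$ everywhere, and let $E(X)=\hat Q-Q$. By \eqref{orig}, $E>0$ and $\hat Z<Z$ for small $X$. As long as $E>0$, the second equation gives $\hat Z\le Z$, and the first one gives
\[
XP\,E'\ge-CE+Zk\Big(\frac1Q-\frac1{\hat Q}\Big)\ge\Big(\frac Zk-C\Big)E.
\]
Hence $E>0$ on $(0,\mu)$. Since $Z\to\infty$ as $X\to\mu$, we get $E\to\infty$, a contradiction. In particular, there is at most one simple profile.

\emph{Step 2: a simple profile exists if and only if $\infty$ is of type (B).} Necessity follows from Step 1. Conversely, types (A) and (B) are disjoint open conditions. By \eqref{orig}, values of $a$ near $\kappa$ are of type (A). If $\infty$ is of type (B), so is every large $a$. By connectedness, some $a_*$ is of type (C).

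\emph{Step 3: the case $a=\infty$.} Here $\dot Q=F(X,Q)$, which is positive near the origin by \eqref{orig}. At a first zero of $F$ we would have $\dot F=F_X\dot X>0$, which is impossible. So $Q$ increases, and $F(\mu,Q)>F(X,Q)>0$ along the orbit. Thus, if $Q$ exceeds $k$, then $F(\mu,\cdot)>0$ on $(\sigma,k]$. If it does not, then $X\to\mu$ and $Q$ tends to a zero of $F(\mu,\cdot)$ in $(\sigma,k]$. With $z=\mu(Q-\sigma)$,
\[
\mu F(\mu,Q)=z^2+(2\mu+6-N)z+2\mu+4.
\]
This is positive for all $z\in(0,\mu\nu]$ exactly when $N<N_*$.

Finally, for $a=a_*$ the equation $\dot P=-QXP$ shows that $P$ decays at least like a negative power of $r$. By \eqref{sys}, $Y$ has a finite positive limit $c_*^{p-m}$.
\end{proof}

From now on $N<N_*$ and $\theta=\theta_{a_*}$. By Step 1 and connectedness, $a$ is of type (A) for $\kappa<a<a_*$ and of type (B) for $a>a_*$. The logarithms of $\theta/\psi$ and $\theta^p/\psi$ have dot derivatives $QX$ and $(Q-k)X$. Therefore
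\begin{equation}\label{mono}
X\text{ and }\theta/\psi\text{ are strictly increasing},\qquad\theta^p/\psi\text{ is strictly decreasing}.
\end{equation}
Since $X$ and $\dot X$ are bounded, we also have
\begin{equation}\label{der}
(1+r)|\nabla\theta|+(1+r)^2|\nabla^2\theta|\le C\theta.
\end{equation}

For $\rho\equiv1$, the function $w(y,s)=(T-t)^\alpha u((T-t)^\beta y,t)$, with $s=-\log(T-t)$, solves
\begin{equation}\label{w}
w_s=\Delta w^m-\beta y\cdot\nabla w-\alpha w+w^p.
\end{equation}
Put $D=m\theta^{m-1}$, $\Gamma(r)=\int_0^r\beta z\,D(z)^{-1}dz$ and $B=p\theta^{p-1}-\alpha-\beta\nu X$. The linearization of \eqref{w} at $\theta$ is
\begin{align*}
L\phi&=\Delta(D\phi)-\beta y\cdot\nabla\phi+(p\theta^{p-1}-\alpha)\phi\\
&=e^\Gamma\operatorname{div}\big(e^{-\Gamma}\nabla(D\phi)\big)+B\phi.
\end{align*}
The function $B$ is bounded and strictly decreasing, and $\Gamma\ge r^2/C$. The operator $L$ is symmetric and bounded above in $\cH=L^2(De^{-\Gamma}dy)$. Since $D$ is bounded, the usual argument with the cut-offs $\eta(y/R)$ shows that $L$ is essentially self-adjoint on $C_c^\infty$, and that bounded solutions of $\phi_s=L\phi$ evolve by its semigroup. In particular, a smooth $\phi$ lies in the domain of $L$ if $\phi$ and $L\phi$ are bounded.

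The resolvent of $L$ is compact. Indeed, $\Delta\Gamma=\beta(N+\nu X)/D$, so
\[
\int|\nabla(D\phi)|^2e^{-\Gamma}\ge\int\Big(\frac{|\nabla\Gamma|^2}4-\frac{\Delta\Gamma}2\Big)(D\phi)^2e^{-\Gamma}\ge\int\Big(\frac{\beta^2r^2}{4D}-C\Big)\phi^2De^{-\Gamma}.
\]

\begin{proposition}\label{spec}
The only nonnegative eigenvalues of $L$ are $1$ and $\beta$. Their eigenspaces are spanned by $\psi$ and by $\partial_1\theta,\dots,\partial_N\theta$, respectively.
\end{proposition}
\begin{proof}
From \eqref{prof} we obtain
\begin{equation}\label{id}
L\psi=\psi,\qquad L\partial_i\theta=\beta\,\partial_i\theta,\qquad L\theta=(m-1)\psi+(p-m)\theta^p.
\end{equation}
Decompose $\cH$ into spherical harmonics of degree $j$; for $N=1$, only $j=0,1$ occur. In each sector $L$ is a Sturm--Liouville operator with eigenvalues $\Lambda_{j,1}>\Lambda_{j,2}>\cdots$. The radial factor of the first eigenfunction is positive, and that of the second changes sign exactly once. By the min-max principle, $\Lambda_{j,i}$ is nonincreasing in $j$. As $\psi>0$ and $\theta'<0$, we have $\Lambda_{0,1}=1$ and $\Lambda_{1,1}=\beta$. It thus suffices to prove that $\Lambda_{0,2}<0$ and, for $N\ge2$, that $\Lambda_{2,1}<0$.

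Let $f$ be the second radial eigenfunction, positive for $r<r_0$ and negative for $r>r_0$. Since $\langle f,\psi\rangle=0$, \eqref{mono} gives
\[
\langle f,\theta\rangle=\Big\langle f,\ \theta-\frac{\theta(r_0)}{\psi(r_0)}\psi\Big\rangle<0,\qquad
\langle f,\theta^p\rangle=\Big\langle f,\ \theta^p-\frac{\theta^p(r_0)}{\psi(r_0)}\psi\Big\rangle>0.
\]
By \eqref{id}, $\Lambda_{0,2}\langle f,\theta\rangle=(p-m)\langle f,\theta^p\rangle$. Hence $\Lambda_{0,2}<0$.

Next let $G=-(\theta^m)'/r>0$, so that $D\partial_i\theta=-y_iG$. The second identity in \eqref{id} becomes
\[
I'=r^{N+1}e^{-\Gamma}\,\frac{2\beta-B}D\,G,\qquad I:=r^{N+1}e^{-\Gamma}G'.
\]
Now $I(0)=I(\infty)=0$, and $2\beta-B$ is strictly increasing. So $I$ first decreases and then increases, whence $G'<0$ for $r>0$. The bounded function $\phi_*=-y_1\partial_2\theta=y_1y_2G/D$ satisfies
\[
L\phi_*=-y_1(L-\beta)\partial_2\theta-2\partial_1\partial_2\theta^m=2y_1y_2\,G'/r.
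\]
Let $f=y_1y_2f_0(r)$, with $f_0>0$, be a first eigenfunction of degree $2$. Then $\langle f,\phi_*\rangle>0$ and $\Lambda_{2,1}\langle f,\phi_*\rangle=\langle f,L\phi_*\rangle<0$.
\end{proof}

\begin{lemma}\label{lin}
There are $C,\gamma_0>0$ with the following property. Let $S\ge2$, and let $\phi$ be a bounded solution of $\phi_s=L\phi$ in $\R^N\times(0,S]$ with $|\phi|\le1$ for $s\le2$. Then there are $c_0\in\R$ and $c\in\R^N$ such that
\[
|c_0|+|c|\le C,\qquad\big\|\phi(S)-c_0e^S\psi-e^{\beta S}c\cdot\nabla\theta\big\|_\infty\le Ce^{-\gamma_0S}.
\]
\end{lemma}
\begin{proof}
Choose $c_0,c$ so that $\tilde\phi=\phi-c_0e^s\psi-e^{\beta s}c\cdot\nabla\theta$ is orthogonal to $\psi$ and to all $\partial_i\theta$ at $s=1$. Then $|c_0|+|c|+\|\tilde\phi(2)\|_\infty\le C$. By Proposition \ref{spec}, $\|\tilde\phi(s)\|_{\cH}\le Ce^{-\gamma_0s}$ for $s\ge1$, with some $\gamma_0\in(0,\alpha/2]$. Write
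\[
L=D\Delta+(2\nabla D-\beta y)\cdot\nabla+(\Delta D+p\theta^{p-1}-\alpha).
\]
By \eqref{der}, the last coefficient is at most $-\alpha/2$ outside some ball $B_R$. Interior estimates give $|\tilde\phi|\le Ce^{-\gamma_0s}$ in $\overline B_R\times[2,S]$. Outside $B_R$, the function $Ce^{-\gamma_0s}$ is a supersolution. The maximum principle for bounded solutions applies there, because $D$ is bounded and the drift grows linearly.
\end{proof}

\section{Stability of blow-up: proofs}\label{S5}
Let $U(x,t)=(1-t)^{-\alpha}\theta(|x|(1-t)^{-\beta})$. We consider pairs satisfying \eqref{H} and
\begin{equation}\label{close}
\|u_0-\theta\|_\infty\le\eps,\qquad|\rho-1|\le\eps^2\quad\text{in }B_{\eps^{-p}}.
\end{equation}
The point of the next lemma is that the constant far from the origin does not depend on $\lambda$.

\begin{lemma}\label{bar}
For every $\lambda\in(0,1)$ there are $A_\lambda,R_\lambda>0$ such that, if \eqref{close} holds and $\eps$ is small enough depending on $\lambda$, then $T>1-\lambda$ and, for $0\le t\le1-\lambda$,
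\[
|u-U|\le A_\lambda\eps\quad\text{in }\R^N,\qquad|u-U|\le6\eps\quad\text{for }|x|\ge R_\lambda.
\]
\end{lemma}
\begin{proof}
Constants may depend on $\lambda$. For $t\le1-\lambda$ we have
\[
|U_t|+|\nabla U|+|\nabla^2U|\le CU,\qquad U\le C(1+|x|)^{-2/(p-m)}.
\]
Let $h=2e^t+e^{Kt}\eta(x/R)$. We choose $K\ge1$, then $R$, then $\eps$, and require $|\nabla h|+|\nabla^2h|\le1$ and $\eps h\le1$. Put
\[
f_+=U+\eps h,\qquad f_-=\max\{U-\eps h,0\},\qquad\mathcal Nf=f_t-\Delta f^m-f^p.
\]
We claim that, with $C_1$ independent of $K,R,\eps$,
\begin{equation}\label{N}
\pm\mathcal Nf_\pm\ge\eps\big[h_t-C_1(U+\eps h)^{m-1}h\big]\qquad\text{where }f_\pm>0.
\end{equation}
Let $f=U+z\eps h$, where either $z\in[0,1]$, or $z\in[-1,0]$ and $U\ge2\eps h$. Then $|\nabla f|+|\nabla^2f|\le Cf$, so $|\partial_z(\Delta f^m+f^p)|\le C\eps hf^{m-1}$. This proves \eqref{N}, except for $f_-$ in the region $\eps h<U<2\eps h$. There the claim follows from
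\[
\Delta f_-^m\ge mf_-^{m-1}\Delta f_-\ge-CU^m,\qquad|\Delta U^m|+U^p\le CU^m,\qquad U^m\le2\eps hU^{m-1}.
\]

In $B_R$ we have $h_t\ge Kh/3$, and we fix $K\ge6C_1(1+\sup U)^{m-1}$. Outside $B_R$ we have $h_t\ge h$, and $C_1(U+\eps h)^{m-1}\le\frac12$ if $R$ is large and $\eps$ is small. So the right-hand side of \eqref{N} is at least $\eps h_t/2\ge\eps$. In $B_{\eps^{-p}}$ the density adds to $\mathcal Nf$ the term $(\rho-1)(f_t-f^p)=O(\eps^2)$, which does not change the sign. The function $f_-$ is supported in this ball, and $\nabla f_-^m$ vanishes on its free boundary. Hence $f_-$ is a weak subsolution, and $u\ge f_-$.

We have no information on $\rho$ outside $B_{\eps^{-p}}$, so we replace $f_+$ by
\[
f=\eta(2\eps^px)U+\eps h.
\]
For $|x|\ge\eps^{-p}/2$ we have $U\le C\eps^2$, so $f-2\eps e^t$ and the derivatives of it that enter the equation are $O(\eps^2)$. There $f_t-f^p\ge\eps$ and $\Delta f^m=O(\eps^2)$; moreover $\Delta f^m=0$ outside $B_{\eps^{-p}}$. Thus $f$ is a supersolution in $\R^N$, and $f(\cdot,0)\ge\theta+\eps$. Therefore $u\le f\le f_+$. We have proved $|u-U|\le\eps h$, which gives the lemma with $R_\lambda=2R$.
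\end{proof}

\begin{lemma}\label{step}
There are $\lambda\in(0,\frac14)$ and $C_0,\eps_0>0$ such that, if \eqref{close} holds with $\eps\le\eps_0$, then for some $\tau>0$ and $\xi\in\R^N$
\[
|\tau-\lambda|+|\xi|\le C_0\eps,\qquad\tau^\alpha\|u(1-\lambda)-\Theta_{\tau,\xi}\|_\infty\le\eps/2.
\]
\end{lemma}
\begin{proof}
Let $C_0=CA_{e^{-2}}$, with $C$ from Lemma \ref{lin}. Fix $\lambda=e^{-S}$, with $S\ge2$, so that
\[
C_0\lambda^{\gamma_0}\le\tfrac18,\qquad6\lambda^\alpha\le\tfrac18.
\]
Suppose that the conclusion fails for solutions $u_n$, with densities $\rho_n$ and $\eps_n\to0$. By Lemma \ref{bar}, $u_n\to U>0$, and $z_n=(u_n^m-U^m)/\eps_n$ is bounded. On compact subsets of $\R^N\times(0,1-\lambda]$,
\[
\partial_tz_n=m\rho_n^{-1}u_n^{m-1}\Delta z_n+O(1).
\]
So $z_n$ is locally equicontinuous by the Krylov--Safonov estimate. Along a subsequence,
\[
\phi_n(y,s):=\eps_n^{-1}e^{-\alpha s}(u_n-U)(e^{-\beta s}y,1-e^{-s})
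\]
converges locally uniformly in $\R^N\times(0,S]$ to a bounded function $\phi$. Since $(\rho_n-1)/\eps_n\to0$ locally uniformly, $\phi_s=L\phi$. Moreover, $|\phi|\le A_{e^{-2}}$ for $s\le2$. Lemma \ref{lin} provides $c_0,c$ with $|c_0|+|c|\le C_0$ and
\[
\|\phi(S)-\Phi\|_\infty\le\tfrac18,\qquad\Phi:=c_0\lambda^{-1}\psi+\lambda^{-\beta}c\cdot\nabla\theta.
\]
Outside a ball independent of $n$ we have $|\Phi|\le\frac18$ and, by Lemma \ref{bar}, $|\phi_n(S)|\le6\lambda^\alpha\le\frac18$. Hence $\|\phi_n(S)-\Phi\|_\infty\le\frac14$ for large $n$.

Take $\tau_n=\lambda-\eps_nc_0$ and $\xi_n=-\eps_nc$. Since $\rho_n(\xi_n)=1+O(\eps_n^2)$, Taylor's formula and \eqref{der} give
\[
\lambda^\alpha\Theta_{\tau_n,\xi_n}(\lambda^\beta y)=\theta+\eps_n\Phi+O(\eps_n^2)\qquad\text{uniformly in }y.
\]
Thus $\tau_n^\alpha\|u_n(1-\lambda)-\Theta_{\tau_n,\xi_n}\|_\infty\le(\frac14+o(1))\eps_n$, a contradiction.
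\end{proof}

\begin{proposition}\label{trap}
There are $\eps_1,\gamma,C>0$, depending only on $m,p,N$, with the following property. If $0<\eps\le\eps_1$ and
\[
\|u_0-\theta\|_\infty\le\eps,\qquad\rho(0)=1,\qquad|\nabla\rho|\le\eps^{p+3}\quad\text{in }B_{3\eps^{-p}},
\]
then $u_0\in\cS_\rho$, $|T-1|+|x_*|\le C\eps$, and the quantity in \eqref{conv} is at most $C\eps(T-t)^\gamma$.
\end{proposition}
\begin{proof}
Let $b=2^{-\beta/(p+2)}\in(\frac12,1)$ and $\delta_j=\eps b^j$. Starting from $(t_0,\tau_0,\xi_0)=(0,1,0)$, we construct $(t_j,\tau_j,\xi_j)$ such that
\begin{equation}\label{ind}
\begin{gathered}
\tau_j^\alpha\|u(t_j)-\Theta_{\tau_j,\xi_j}\|_\infty\le\delta_j,\qquad t_{j+1}=t_j+(1-\lambda)\tau_j,\\
|\tau_{j+1}-\lambda\tau_j|\le C_0\delta_j\tau_j,\qquad|\xi_{j+1}-\xi_j|\le2C_0\delta_j\tau_j^\beta.
\end{gathered}
\end{equation}
Suppose that the triples have been found up to index $j$. If $\eps_1$ is small, the ratios $\tau_{i+1}/\tau_i$ lie in $[\lambda/2,1/2]$, $|\xi_j|\le1$, and $\rho\ge\frac12$ in $B_{3\eps^{-p}}$. Apply \eqref{scal} with parameters $(t_j,\tau_j,\xi_j)$. The ball $|y|<\delta_j^{-p}$ corresponds to a ball centred at $\xi_j$, of radius at most
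\[
2\cdot2^{-\beta j}\delta_j^{-p}=2\eps^{-p}b^{2j}.
\]
On it $|\tilde\rho-1|\le4\eps^3b^{2j}\le\delta_j^2$. So \eqref{close} holds with $\delta_j$ in place of $\eps$, and Lemma \ref{step} gives the next triple.

By \eqref{ind}, $t_j$ and $T_j:=t_j+\tau_j$ converge to the same limit. This limit is $T$, since $\|u(t_j)\|_\infty\to\infty$. Also $\xi_j$ converges to some $x_*$, and
\[
|T-T_j|\le C\delta_j\tau_j,\qquad|x_*-\xi_j|\le C\delta_j\tau_j^\beta.
\]
For $t\in[t_j,t_{j+1}]$, the number $T-t$ is comparable with $\tau_j$. Lemma \ref{bar} and \eqref{der} give
\[
\|u(t)-\Theta_{T_j-t,\xi_j}\|_\infty+\|\Theta_{T_j-t,\xi_j}-\Theta_{T-t,x_*}\|_\infty\le C\delta_j\tau_j^{-\alpha}.
\]
Finally, $\delta_j\le\eps\tau_j^\gamma$ if $\gamma$ is defined by $(\lambda/2)^\gamma=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Apply \eqref{scal} with $\xi=x_*$ and $\tau=T-t_0$. If $t_0$ is close to $T$, then $\|\tilde u(0)-\theta\|_\infty\le\eps_1/2$. Moreover, the rescalings of $\rho$ and of all the $\rho_n$ satisfy the gradient bound of Proposition \ref{trap} with $\eps=\eps_1$. By Lemma \ref{cont}, $\|\tilde u_n(0)-\theta\|_\infty\le\eps_1$ for large $n$. Thus $u_{0,n}\in\cS_{\rho_n}$, with blow-up time and point within $C\tau$ and $C\tau^\beta$ of $T$ and $x_*$. Since $\tau$ is arbitrarily small, (a) follows. Applying the proposition to $\tilde u$ gives the rate in (c).

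(b) Fix $x_0\in\R^N$ and $0\le\theta_0\in C_c^\infty(\R^N)$ with $\|\theta_0-\theta\|_\infty\le\eps_1$. For small $\tau$ and all $\xi\in\overline B_1(x_0)$, Proposition \ref{trap} applies after rescaling to the datum $\tau^{-\alpha}\theta_0(\sqrt{\rho(\xi)}(x-\xi)\tau^{-\beta})$. Its blow-up point satisfies $|x_*(\xi)-\xi|\le1$, and is continuous in $\xi$ by (a). By Brouwer's theorem, the map $\xi\mapsto x_0+\xi-x_*(\xi)$ has a fixed point, and there $x_*(\xi)=x_0$.

(c) We may assume $x_*=0$ and $\rho(0)=1$. We use a barrier in place of the nondegeneracy theorem of Giga and Kohn \cite{GK}. Let
\[
u_\tau(y,t)=\tau^\alpha u(\tau^\beta y,T+\tau t),\qquad-1\le t<0.
\]
Given $\delta>0$, \eqref{conv} yields $R\ge1$ such that $u_\tau\le\delta(2|t|)^{-\alpha}$ for $|y|\ge R$ and all small $\tau$. Put
\[
f=\delta z^{-\alpha},\qquad z=|t|+\zeta^{1/\beta},\qquad\zeta=1-\eta(y/R).
\]
Since $1/\beta>2$, we have $|\nabla z|^2/z+|\Delta z|\le C\zeta^{1/\beta-2}\le Cz^{1-2\beta}$, with $C$ independent of $R$. Hence
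\[
f_t-f^p=(\alpha\delta-\delta^p)z^{-\alpha-1},\qquad|\Delta f^m|\le C\delta^mz^{-\alpha-1},
\]
and $\Delta f^m=0$ outside $B_{2R}$. Fix $\delta$ small. Then $f$ is a supersolution as soon as $\rho(\tau^\beta y)\ge\frac12$ in $B_{2R}$. It dominates $u_\tau$ on the parabolic boundary of $\{|y|>R\}\times(-1,0)$. Therefore, for all small $\tau$,
\[
u_\tau\le\delta\qquad\text{for }|y|\ge2R,\quad-1\le t<0.
\]
So $u$ is bounded outside every neighbourhood of the origin, and by (P2) it extends continuously there to $t=T$. By (P2) again, the functions $u_\tau$ are equicontinuous on $\{|y|=3R\}\times[-\frac12,0]$. For $t<0$ they converge to $|t|^{-\alpha}\theta(|y||t|^{-\beta})$ as $\tau\to0$. Hence $u_\tau(y,0)\to c_*|y|^{-2/(p-m)}$ uniformly for $|y|=3R$, which is \eqref{final}.
\end{proof}

\section{Blow-up for small initial data: proofs}\label{S6}
In this section $m<p\le m+2/N$, and $\rho\equiv1$ unless otherwise stated. A small solution spreads over a large region before it blows up, and on that scale it is almost radially nonincreasing. By Theorem \ref{T2}(a), it is then enough to treat the radial limit. We do this by intersection comparison with the profiles $\theta_a$, a method used in one dimension by Galaktionov \cite{G95}.

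We need Sturm's theorem in the following form (\cite{CP}; see also \cite[Section 52]{QS}). Let $z$ be a radial solution of a linear, uniformly parabolic, rotation invariant equation with smooth coefficients in $\overline B_R\times(s_1,s_2)$, and let $z(R,s)\ne0$. Then the number of sign changes of $z(\cdot,s)$ in $[0,R]$ is finite and nonincreasing, and it drops across every time at which $z(0,s)=0$. The usual statement concerns $z_s=\Delta z+cz$. The general case reduces to it by a change of the radial variable and multiplication by a positive function.

\begin{lemma}\label{rad}
Every nontrivial, radially nonincreasing $u_0\in\cC$ belongs to $\cS_1$.
\end{lemma}
\begin{proof}
By (P4), $T<\infty$ and $u(t)$ is radially nonincreasing. The solution $w$ of \eqref{w} is positive on any given ball for large $s$. Comparison with $u'=u^p$ gives $w(0,s)\ge\kappa$. Where $w>0$, the function $g=-w_r/r\ge0$ solves
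\begin{equation}\label{g}
g_s=\Delta_{N+2}(mw^{m-1}g)-\beta rg_r+(pw^{p-1}-\alpha-2\beta)g,
\end{equation}
where $\Delta_{N+2}$ is the radial Laplacian of $\R^{N+2}$. Since $w(\cdot,s)$ is not constant on its positivity set, the strong maximum principle gives $g>0$ there.

\emph{Step 1: $w$ is bounded.} Let $t_j$ be the first time at which $u(0,t)=2^j$. Suppose that $2^{j(p-1)}(t_{j+1}-t_j)$ is unbounded. By (P2), a subsequence of
\[
2^{-j}u\big(2^{-j(p-m)/2}x,\ t_j+2^{-j(p-1)}t\big)
\]
then converges to a nontrivial global solution bounded by $2$. This contradicts (P4). Hence $T-t_j\le C2^{-j(p-1)}$, which proves the claim.

\emph{Step 2: $w(0,s)$ has a limit.} It suffices to show that, for every $a>\kappa$ with $a\ne a_*$, we have $w(0,s)\ne a$ for large $s$. Let $z=w-\theta_a$.

If $a>a_*$, then $X$ reaches $\mu>N$. After that, \eqref{sys} gives $\dot X\ge X(X-N+2)$, so $X$ becomes infinite at a finite radius $R_a$. Thus $\theta_a$ decreases to $0$ at $R_a$. On compact time intervals $z>0$ near $R_a$, and Sturm's theorem shows that $z(0,s)$ vanishes only finitely often for large $s$.

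If $a<a_*$, then $\theta_a'(r_a)=0$, so $z_r(r_a,s)<0$. Let $n(s)$ be the number of sign changes of the function equal to $z(\cdot,s)$ on $[0,r_a]$ and to $-1$ beyond $r_a$. Near a time at which $z(r_a,s)\neq0$, $n(s)$ differs by a constant from the count on $[0,r_a]$. Near a time at which $z(r_a,s)=0$, choose $R<r_a$ with $z(R,s)>0$ and $z_r<0$ on $[R,r_a]$. Then $n(s)$ is one plus the count on $[0,R]$. So $n$ is finite and nonincreasing, and it drops whenever $z(0,s)=0$. The claim follows.

\emph{Step 3: identification of the limit.} Let $w(0,s)\to a\ge\kappa$. By (P2), the translates $w(\cdot,s_n+\cdot)$, with $s_n\to\infty$, have locally uniform limits $\bar w$ along subsequences. Each $\bar w$ is a radially nonincreasing solution of \eqref{w} with $\bar w(0,s)=a$ for all $s$. Then $\bar w=\theta_a$ wherever both are positive, since otherwise the number of sign changes of $\bar w-\theta_a$ would drop infinitely often in a short time.

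If $\kappa<a<a_*$, then $\theta_a''(r_a)\ne0$ by uniqueness for the ordinary differential equation. So $\theta_a$ is not monotone, which is impossible. If $a>a_*$, then $\bar w$ has the fixed support $\overline B_{R_a}$. In the original variables this support shrinks, contrary to (P4).

If $a=\kappa$, then $w\to\kappa$ locally smoothly, so $g(0,s)\to0$. Written in nondivergence form, \eqref{g} reads, on each ball,
\[
g_s=(m\kappa^{m-1}+o(1))\Delta_{N+2}g-(\beta+o(1))\,rg_r+(1-2\beta+o(1))\,g.
\]
Let $\chi>0$ be the first Dirichlet eigenfunction of a large ball of $\R^{N+2}$. Since $\chi'\le0$ and $\beta<\frac12$, the function $e^{(1/2-\beta)s}\chi$ is a subsolution for large $s$. A small multiple of it lies below $g$, so $g(0,s)\to\infty$, a contradiction.

Thus $a=a_*$, and $w\to\theta$ locally uniformly. By radial monotonicity the convergence is uniform in $\R^N$, which is \eqref{conv}.
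\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that there are nontrivial $\varphi_n\in\cC\setminus\cS_1$, supported in $B_{r_n}$, such that $r_n^2M_n^{p-m}\to0$, where $M_n=\|\varphi_n\|_\infty$. Let $u_n$ be the solution equal to $\varphi_n$ at time $s_n=r_n^{1/\beta}$. Then $s_n^\alpha M_n\to0$. Since $u_n$ blows up, there is a first time $t_n$ at which $t^\alpha\|u_n(t)\|_\infty=1$. Comparison with $u'=u^p$ gives $pt_n\ge M_n^{1-p}$, so $s_n/t_n\to0$. After rescaling we may assume that
\[
s_n\to0,\qquad\operatorname{supp}u_n(s_n)\subset B_{s_n^\beta},\qquad u_n\le t^{-\alpha}\ \text{ for }s_n\le t\le1,\qquad\|u_n(1)\|_\infty=1.
\]

Let $z=R-|x|t^{-\beta}$ and $f=t^{-\alpha}z_+^{1/(m-1)}$. Where $0<z<2$,
\[
f_t-\Delta f^m-f^p\ge t^{-\alpha-1}z^{\frac1{m-1}-1}\Big[\frac{\beta(R-2)}{m-1}-C(m,p)\Big].
\]
So $f$ is a supersolution in $\{z<2\}$ for a fixed large $R\ge3$. In this region $u_n$ vanishes at $t=s_n$, while $u_n\le t^{-\alpha}\le f$ wherever $z\ge1$. By comparison, $u_n\le f$. Hence $u_n(t)$ is supported in $\overline B_R$ for $t\le1$.

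By (P2), a subsequence of $u_n(1)$ converges uniformly to some $v_0\in\cC$ with $\|v_0\|_\infty=1$. Let $|x|<|x'|$. For large $n$, the support of $u_n(s_n)$ lies on the same side as $x$ of the hyperplane bisecting the segment from $x$ to $x'$. By (P4), $u_n(x,1)\ge u_n(x',1)$. Therefore $v_0$ is radially nonincreasing, and $v_0\in\cS_1$ by Lemma \ref{rad}. Theorem \ref{T2}(a) now gives $u_n(1)\in\cS_1$ for large $n$. So $\varphi_n\in\cS_1$, a contradiction.

For the last assertion, apply \eqref{scal} with $t_0=0$. The datum becomes $\varphi$, and $(\tilde\rho,\varphi)\to(1,\varphi)$ as $\tau\to0$. The conclusion follows from Theorem \ref{T2}(a).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACP} D. Aronson, M. G. Crandall, L. A. Peletier, \emph{Stabilization of solutions of a degenerate nonlinear diffusion problem}, Nonlinear Anal. 6 (1982), 1001--1022.
\bibitem{BK} J. Bricmont, A. Kupiainen, \emph{Universality in blow-up for nonlinear heat equations}, Nonlinearity 7 (1994), 539--575.
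\bibitem{CP} X.-Y. Chen, P. Pol\'a\v cik, \emph{Asymptotic periodicity of positive solutions of reaction diffusion equations on a ball}, J. Reine Angew. Math. 472 (1996), 17--51.
\bibitem{CRS} C. Collot, P. Rapha\"el, J. Szeftel, \emph{On the stability of type I blow up for the energy super critical heat equation}, Mem. Amer. Math. Soc. 260 (2019).
\bibitem{CDE} C. Cort\'azar, M. del Pino, M. Elgueta, \emph{Uniqueness and stability of regional blow-up in a porous-medium equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 927--960.
\bibitem{DB} E. DiBenedetto, \emph{Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J. 32 (1983), 83--118.
\bibitem{DDV} S. Dimova, M. Dimova, D. Vasileva, \emph{Structures and waves in a nonlinear heat-conducting medium}, arXiv:1301.4331.
\bibitem{G94} V. A. Galaktionov, \emph{Blow-up for quasilinear heat equations with critical Fujita's exponents}, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994), 517--525.
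\bibitem{G95} V. A. Galaktionov, \emph{On asymptotic self-similar behaviour for a quasilinear heat equation: single point blow-up}, SIAM J. Math. Anal. 26 (1995), 675--693.
\bibitem{GV} V. A. Galaktionov, J. L. V\'azquez, \emph{Continuation of blowup solutions of nonlinear heat equations in several space dimensions}, Comm. Pure Appl. Math. 50 (1997), 1--67.
\bibitem{GK} Y. Giga, R. V. Kohn, \emph{Nondegeneracy of blowup for semilinear heat equations}, Comm. Pure Appl. Math. 42 (1989), 845--884.
\bibitem{IS} R. G. Iagar, A. S\'anchez, \emph{Existence and multiplicity of blow-up profiles for a quasilinear diffusion equation with source}, arXiv:2404.10504.
\bibitem{ISS} R. G. Iagar, A. S\'anchez, E. Sarri\'on-Pedralva, \emph{Peaking self-similar solutions and continuation after blow-up for a quasilinear Hardy-H\'enon equation}, arXiv:2610.32304.
\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.
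\bibitem{MT} A. V. Martynenko, A. F. Tedeev, \emph{On the behavior of solutions to the Cauchy problem for a degenerate parabolic equation with inhomogeneous density and a source}, Comput. Math. Math. Phys. 48 (2008), 1145--1160.
\bibitem{MP} G. Meglioli, F. Punzo, \emph{Blow-up and global existence for solutions to the porous medium equation with reaction and slowly decaying density}, J. Differential Equations 269 (2020), 8918--8958.
\bibitem{MZ} F. Merle, H. Zaag, \emph{Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$}, Duke Math. J. 86 (1997), 143--195.
\bibitem{MS} K. Mochizuki, R. Suzuki, \emph{Critical exponent and critical blow-up for quasilinear parabolic equations}, Israel J. Math. 98 (1997), 141--156.
\bibitem{QS} P. Quittner, Ph. Souplet, \emph{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.
\bibitem{SGKM} A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov, A. P. Mikhailov, \emph{Blow-up in Quasilinear Parabolic Equations}, de Gruyter, 1995.
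\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.
\bibitem{V} J. L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.
\bibitem{Z} K. Zhang, \emph{Finite time blow-up for an inhomogeneous parabolic equation}, arXiv:2607.11165.
\end{thebibliography}
\end{document}
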